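\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}

\title{Existence, uniqueness and multiplicity of probability density
solutions for the stationary Doi-Edwards equation in strong flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the nonlinear stationary Doi-Edwards equation has a probability
density solution for every retraction parameter $\epsilon$ and every velocity
gradient, and that for $\epsilon\geq0$ all weak solutions are probability
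densities. Uniqueness is obtained for flows of arbitrary strength: in shear and
irrotational flows for $0\leq\epsilon\leq1$, and in all flows when
$\epsilon\geq0$ is below an absolute constant. On the other hand, for each
$\epsilon\in\,]-1,0[$ there are flows with arbitrarily many solutions.
\end{abstract}

\begin{flushleft}
Keywords: Polymer melts; Doi-Edwards equation; Steady states; Topological
degree; Uniqueness; Multiplicity.
\end{flushleft}

\section{Introduction}\label{s1}

In the theory of Doi and Edwards \cite{DE}, a molecule of a polymer melt moves
along a tube formed by its neighbours. New pieces of tube appear at the two ends
with a random orientation. The flow then rotates and stretches them, while the
chain retracts so as to keep its length. The state of the melt is described by
a function $F(s,u)$, where $s\in[0,1]$ is the position along the chain and the
orientation $u$ belongs to the unit sphere $S_2$ of $\R^3$. For each $s$, the
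function $F(s,\cdot)$ should be a probability density for the surface measure
$d\mu$.

Consider a steady homogeneous flow whose velocity gradient
$\kappa\in\mathcal M_3(\R)$ has zero trace, and let
$\mathcal G=\kappa u-(\kappa:u\otimes u)u$. The stationary problem, in the form
studied by Ciuperca and Heibig \cite{CH}, reads
\begin{align}
&-\frac{\partial^2F}{\partial s^2}+\frac{\partial}{\partial u}\cdot(\mathcal GF)
-\epsilon F\,\kappa:u\otimes u+\frac{\partial}{\partial s}(vF)=0
\quad\textrm{on } Q=\,]0,1[\times S_2,\label{eq}\\
&v(s)=\epsilon\int_0^s\int_{S_2}F(s',u)\,\kappa:u\otimes u\,d\mu\,ds',\qquad
F(s=0)=F(s=1)=\frac1{4\pi}.\label{bc}
\end{align}
We call $v$ the {\it drift} of $F$. The value $\epsilon=0$ gives the independent
alignment approximation, and $\epsilon=1$ gives the retraction terms their full
physical strength. As in \cite{CH}, the drift vanishes at the end $s=0$.

The evolution equation associated with \eqref{eq}-\eqref{bc} is solved in
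\cite{CHP1}, and slow flows are considered in \cite{Pal}. For Doi-Edwards models
coupled with the momentum equation, see \cite{CHP2}, \cite{Chu} and \cite{LY};
these papers deal with the Cauchy problem (in \cite{Chu} the drift vanishes at
the middle of the chain). For the stationary problem, the best result known to
us is Theorem 2.1 of \cite{CH}. It states that, given $\kappa$, there is
$\epsilon_0>0$ such that for $|\epsilon|<\epsilon_0$ the problem has a unique
weak solution, which is a probability density. The proof is perturbative, and
$\epsilon_0$ is not explicit and depends on $\kappa$.

We ask what remains of this statement when the smallness assumption is removed.
The existence of a regular probability density solution turns out to hold
without any restriction. Uniqueness depends on the sign of $\epsilon$. For
$\epsilon\geq0$, the threshold can be chosen independently of $\kappa$, and the
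value $\epsilon=1$ is reached in simple shear and in all irrotational flows,
whatever their strength. For negative $\epsilon$, however close to zero,
uniqueness fails in suitable flows.

Our starting point is the description of a tube segment by its age. This idea
is classical in the physics of the model \cite{DE}, and it is the framework of
\cite{Chu}. It turns \eqref{eq}-\eqref{bc} into a scalar equation for $v$, in
which the flow appears only through the function
\begin{equation}\label{M}
M(t)=\frac1{4\pi}\int_{S_2}|e^{t\kappa}u|^\epsilon\,d\mu(u).
\end{equation}
We study the problem with a given drift in Section \ref{s3}, and we solve the
scalar equation by a degree argument in Section \ref{s4}. In Section \ref{s5} we
show that the difference of two drifts satisfies a sequence of orthogonality
relations, from which uniqueness is deduced in Section \ref{s6}. For shear flows
the tool is a quadratic form of Lorentzian signature built on $M$, in the spirit
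of the kernels of hyperbolic type of Monod and Py \cite{MP}. For irrotational
flows we use an eigenvalue inequality of Ashbaugh and Benguria \cite{AB}.
Finally, in Section \ref{s7}, we show that for $-1<\epsilon<0$ and elliptic flows
close to simple shear, the branch of solutions folds many times.

\section{Setting of the problem and main results.}\label{s2}

We keep the functional frame of \cite{CH}. For $r\geq1$, let $X_r$ be the space
of functions $f\in W^{1,\infty}(0,1,L^r(S_2))$ whose coefficients
$f_n=\sqrt2\int_0^1f(s)\sin(n\pi s)\,ds$ satisfy
$$
\sup_{n\geq1}n^3\|f_n\|_{L^r(S_2)}+\sup_{n\geq1}n\Big\|\mathcal G\cdot
\frac{\partial f_n}{\partial u}\Big\|_{L^r(S_2)}<\infty .
$$
The following is Definition 2.1 of \cite{CH}, written for $F$ instead of
$F-1/(4\pi)$.

\begin{definition}
A function $F$ is a weak solution of \eqref{eq}-\eqref{bc} if
$F-1/(4\pi)\in X_1$ and
\begin{equation}\label{weak}
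\int_Q\Big[\frac{\partial F}{\partial s}\frac{\partial\phi}{\partial s}
-F\mathcal G\cdot\frac{\partial\phi}{\partial u}
-\epsilon F\,\kappa:u\otimes u\,\phi+\frac{\partial(vF)}{\partial s}\phi\Big]dQ=0
\end{equation}
for all $\phi\in H^1_0(0,1,H^2(S_2))$, with $v$ given by \eqref{bc}. It is a
probability solution if moreover $F(s,\cdot)\geq0$ and
$\int_{S_2}F(s,u)\,d\mu=1$ for all $s$.
\end{definition}

Throughout the paper $\kappa$ has zero trace, and the norm of a matrix is its
Euclidean operator norm. Our main results are the following three theorems.

\begin{theorem}\label{T1}
For every $\epsilon\in\R$ and every $\kappa$, problem \eqref{eq}-\eqref{bc} has
a probability solution $F$ such that, for some $r>1$,
\begin{equation}\label{reg}
F-\frac1{4\pi}\in X_r\qquad\textrm{and}\qquad F\in C^\infty\big([0,1],L^r(S_2)\big).
\end{equation}
If $\epsilon\geq0$, every weak solution is a probability solution and satisfies
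\eqref{reg} for some $r>1$.
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $\epsilon_*>0$ such that problem
\eqref{eq}-\eqref{bc} has exactly one probability solution in each of the
following cases:
\begin{itemize}
\item[(i)] $|\epsilon|\,\|\kappa+\kappa^T\|\leq4$;
\item[(ii)] $0\leq\epsilon\leq2$ and, in some orthonormal basis,
$\kappa=\left(\begin{smallmatrix}\kappa_2&0\\0&0\end{smallmatrix}\right)$ with
$\kappa_2\in\mathcal M_2(\R)$ and $\det\kappa_2\geq0$ (simple shear and plane
elliptic flows);
\item[(iii)] $0\leq\epsilon\leq1$ and $\kappa\kappa^T=\kappa^T\kappa$ (this
includes all irrotational flows);
\item[(iv)] $0\leq\epsilon\leq\epsilon_*$ and $\kappa$ is arbitrary.
\end{itemize}
When $\epsilon\geq0$, this is the only weak solution.
\end{theorem}

\begin{theorem}\label{T3}
For every $\epsilon\in\,]-1,0[$ and every $J\in\mathbb N^*$, there is a plane
elliptic flow $\kappa$ for which problem \eqref{eq}-\eqref{bc} has at least $J$
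probability solutions satisfying \eqref{reg}.
\end{theorem}

\begin{remark}
By Theorem \ref{T3}, the uniqueness statement of \cite{CH} does not extend to
all $(\epsilon,\kappa)$, and the lower bound $\epsilon\geq0$ in (ii) and (iv)
cannot be lowered. We do not settle uniqueness for all $\epsilon>0$ and all
$\kappa$. In particular, it remains open for $\epsilon=1$ in strong flows which
are not covered by (ii) or (iii). Note also that for $\epsilon<0$, case (i)
concerns probability solutions only.
\end{remark}

It will be convenient to let $s$ vary in an arbitrary interval $[0,l]$. If $F$
is a solution on $[0,l]$ for the gradient $\kappa$, then $F(cs,u)$ is a solution
on $[0,l/c]$ for the gradient $c^2\kappa$, with drift $cv(cs)$. We refer to this
as {\it scaling}.

\section{The case of a given drift.}\label{s3}

Let $v\in C^1([0,l])$ with $v(0)=0$. We set
$$
w(s)=\exp\Big(-\int_0^sv\Big),\qquad x(s)=\int_0^sw,\qquad \bar x=x(l),\qquad
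q_0=\frac1{\bar x},\qquad q_1=\frac{w(l)}{\bar x},
$$
and we often take $x$ as a variable in place of $s$. The operator
\begin{equation}\label{L}
L\phi=-\phi''+(v\phi)'=-w\,(w\phi)_{xx},
\end{equation}
with Dirichlet conditions, is self-adjoint and positive in $L^2(w\,ds)$. Let
$0<\nu_1<\nu_2<\dots$ be its eigenvalues and $(e_n)$ an orthonormal basis of
eigenfunctions, with $e_1\geq0$. The map $\phi\mapsto\sqrt w\,\phi$ transforms
$L$ into
\begin{equation}\label{schr}
-\frac{d^2}{ds^2}+\frac{v'}2+\frac{v^2}4 .
\end{equation}
We shall use the following standard consequences. The eigenvalue $\nu_n$ is of
order $n^2$, and $\|e_n'\|_\infty\leq Cn$. The eigenvalues, the function
$e_1\in C^1$ and the operator $e^{-tL}$ on $L^\infty$ depend continuously on
$v\in C^1$. Finally $\|e^{-tL}\|_{L^\infty\to L^\infty}\leq Ce^{-\nu_1t}$,
locally uniformly in $v$.

The functions $\rho^0=(1-q_0x)/w$ and $\rho^1=q_1x/w$ solve $L\rho^i=0$, with
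boundary values $(1,0)$ and $(0,1)$ respectively. For $t>0$ we define
$p^i(t,\cdot)=-\partial_te^{-tL}\rho^i$, that is,
\begin{equation}\label{p}
p^0(t,s)=\sum_{n\geq1}e^{-\nu_nt}e_n'(0)e_n(s),\qquad
p^1(t,s)=-w(l)\sum_{n\geq1}e^{-\nu_nt}e_n'(l)e_n(s).
\end{equation}
Up to positive factors these are inward normal derivatives of the heat kernel,
so they are nonnegative. We put
$$
\rho=\rho^0+\rho^1,\qquad p=p^0+p^1,\qquad\gamma_n=e_n'(0)-w(l)e_n'(l),
$$
and we note that $\gamma_1>0$. The variable $t$ is the age of a segment.

A locally Lipschitz function $K$ on $[0,\infty[$ is called {\it tempered} if
$|K|+|K'|\leq Ce^{\nu t}$ for some $\nu<\nu_1$. We also allow $C^1$ functions
with values in a Banach space. For $0<s<l$ we write
$$
\av K^i(s)=\int_0^\infty K(t)\,p^i(t,s)\,dt,\qquad \av K=\av K^0+\av K^1 .
$$
In particular $\av1=\rho$.

\begin{lemma}\label{lin}
If $K$ is tempered, then $\av K^i$ belongs to $W^{2,\infty}(0,l)$ and has the
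same boundary values as $K(0)\rho^i$. Moreover $L\av K^i=\av{K'}^i$ and
\begin{equation}\label{der}
\big(\av K^i\big)'(0)=K(0)(\rho^i)'(0)+\int_0^\infty\big(K(t)-K(0)\big)\,
\partial_sp^i(t,0)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
An integration by parts gives
\begin{equation}\label{ibp}
\av K^i=K(0)\rho^i+\int_0^\infty K'(t)\,e^{-tL}\rho^i\,dt .
\end{equation}
Hence $\av K^i$ is bounded, and so is $\av{K'}^i$, by comparison with
$\av{e^{\nu t}}^i$. Comparing coefficients on the basis $(e_n)$, we see that the
integral in \eqref{ibp} equals $L^{-1}\av{K'}^i$. For \eqref{der}, we
differentiate $\av K^i=K(0)\rho^i+\av{K-K(0)}^i$ under the integral sign. This is
allowed because, by \eqref{p}, $|\partial_sp^i|\leq Ct^{-3/2}$ for $t\leq1$ and
$|\partial_sp^i|\leq Ce^{-\nu_1t}$ for $t\geq1$.
\end{proof}

We next describe the two fluxes in \eqref{der}. Part (b) is a form of the
classical decomposition of the passage times of a diffusion (see \cite{Kent}).

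\begin{lemma}\label{flux}
(a) Let $\Pi(t)=\partial_sp^0(t,0)=\sum_ne_n'(0)^2e^{-\nu_nt}$. If $(\nu,\hat e)$
is the first normalized Dirichlet eigenpair of $L$ on a subinterval $[0,l']$,
then $\Pi(t)\geq\hat e'(0)^2e^{-\nu t}$.

(b) We have $\partial_sp^1(t,0)=q_1f(t)$, where $f$ is the density of a sum $T$
of independent exponential random variables with rates $\nu_1,\nu_2,\dots$
\end{lemma}

\begin{proof}
The Dirichlet heat kernel increases with the interval, hence so does $\Pi$. This
gives (a). For (b), let $y_\zeta$ solve $Ly=\zeta y$, $y(0)=0$, $y'(0)=1$. The
entire function $\zeta\mapsto y_\zeta(l)$ has order $1/2$ and simple zeros
$\nu_n$, so that $y_\zeta(l)=q_1^{-1}\prod_n(1-\zeta/\nu_n)$. For $\zeta<0$ we
have $\av{e^{\zeta t}}^1=y_\zeta/y_\zeta(l)$, and \eqref{der} gives
$$
q_1\prod_{n\geq1}(1-\zeta/\nu_n)^{-1}=q_1+\int_0^\infty(e^{\zeta t}-1)\,
\partial_sp^1(t,0)\,dt .
$$
Letting $\zeta\to-\infty$, we find that the nonnegative function
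$\partial_sp^1(\cdot,0)$ has integral $q_1$. The same formula then identifies
its Laplace transform.
\end{proof}

We turn to the variable $u$. The operator
$Ah=-\frac\partial{\partial u}\cdot(\mathcal Gh)+\epsilon\,\kappa:u\otimes u\,h$
generates the group
$$
S_th(u)=|e^{-t\kappa}u|^{-3-\epsilon}\,h\big(e^{-t\kappa}u/|e^{-t\kappa}u|\big).
$$
When $\det B=1$, the map $u\mapsto Bu/|Bu|$ has Jacobian $|Bu|^{-3}$ on $S_2$.
Therefore
\begin{equation}\label{jac}
S_t^*\varphi(u)=|e^{t\kappa}u|^\epsilon\,\varphi\big(e^{t\kappa}u/|e^{t\kappa}u|\big),
\qquad \int_{S_2}|e^{t\kappa}u|^{-3}d\mu=4\pi .
\end{equation}
We set $\psi(t)=S_t(1/4\pi)$ and $\Gamma=|\epsilon|\,\|\kappa+\kappa^T\|/2$. Then
$\partial_t\psi=A\psi$ and $\int_{S_2}\psi(t)\,d\mu=M(t)$. The explicit formulas
give $|\partial_t^j\psi|\leq C_j\psi$ for all $j$, $|M'|\leq\Gamma M$, $M(0)=1$
and $M'(0)=0$. Let
$$
\omega=\max\Big(0,\ \limsup_{t\to\infty}t^{-1}\log M(t)\Big),
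$$
and let $\lambda_+\geq0$ be the largest real part of an eigenvalue of $\kappa$.

\begin{lemma}\label{growth}
For $\epsilon>-1$, $M(t)$ lies between $\|e^{t\kappa}\|^\epsilon$ and
$\|e^{t\kappa}\|^\epsilon/(1+\epsilon)$. For $\epsilon\geq0$ we have $M\geq1$,
$\omega=\epsilon\lambda_+$ and $M(t)\geq e^{\omega t}/(1+\epsilon)$. For any
$\epsilon$, if $\omega>0$ then $M(t)\geq ce^{\omega t}$ for $t\geq0$, with $c>0$.
\end{lemma}

\begin{proof}
For any matrix $B$ there is $u_0\in S_2$ such that
$\|B\|\,|u\cdot u_0|\leq|Bu|\leq\|B\|$ on $S_2$, and the mean of
$|u\cdot u_0|^\epsilon$ is $1/(1+\epsilon)$. This proves the first claim. By
\eqref{jac} and Jensen's inequality, $M\geq1$ if $\epsilon\geq0$, while $M\leq1$
and $\omega=0$ if $-3\leq\epsilon\leq0$. The other claims for $\epsilon\geq0$
follow from the spectral radius formula and $\|e^{t\kappa}\|\geq e^{\lambda_+t}$.
Last, the identity $M=\int_{S_2}\psi\,d\mu$ shows that $M$ is unchanged when
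$(\epsilon,\kappa)$ is replaced by $(-3-\epsilon,-\kappa)$. This settles the case
$\epsilon<-3$.
\end{proof}

\section{Proof of the existence result for all $\epsilon$.}\label{s4}

\begin{definition}
A function $v\in C^1([0,l])$ with $v(0)=0$ is an admissible drift if
$\nu_1>\omega$ and $\av M=1$ on $[0,l]$.
\end{definition}

This notion is invariant under scaling, and in this section $l=1$. Applying $L$
to $\av M=1$, we see that an admissible drift satisfies
\begin{equation}\label{vp}
v'=\av{M'},\qquad |v'|\leq\Gamma .
\end{equation}

\begin{lemma}\label{direct}
If $v$ is admissible, then $F=\av\psi$ is a probability solution with drift $v$,
and \eqref{reg} holds for some $r>1$.
\end{lemma}

\begin{proof}
We have $\|\psi(t)\|_{L^r}\leq M(t)^{1/r}\|\psi(t)\|_{L^\infty}^{1-1/r}$ and
$\|\psi(t)\|_{L^\infty}\leq e^{Ct}$. Since $\nu_1>\omega$, there is $r>1$ such
that all the functions $\partial_t^j\psi$ are tempered with values in $L^r(S_2)$.
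The functions $F^{[j]}=\av{\partial_t^j\psi}$ satisfy $LF^{[j]}=F^{[j+1]}$. In
particular $LF=AF$, which is \eqref{eq}, and $F=1/(4\pi)$ at both ends. Moreover
$F\geq0$, $\int_{S_2}F\,d\mu=\av M=1$, and \eqref{vp} reads
$v'=\epsilon\int_{S_2}F\,\kappa:u\otimes u\,d\mu$.

By induction, these equations show that $v$ and all the $F^{[j]}$ are $C^\infty$
in $s$. Since $\frac\partial{\partial u}\cdot\mathcal G=-3\,\kappa:u\otimes u$, we
also have
$$
\mathcal G\cdot\frac{\partial F}{\partial u}=(3+\epsilon)F\,\kappa:u\otimes u-F^{[1]}
\in C^\infty\big([0,1],L^r(S_2)\big).
$$
The two bounds which define $X_r$ follow from three integrations by parts in $s$
and from one integration by parts, respectively.
\end{proof}

\begin{lemma}\label{converse}
Let $F$ be a weak solution. Assume either that $\epsilon\geq0$, or that $F\geq0$
and $\Gamma\leq2$. Then the drift of $F$ is admissible and $F=\av\psi$.
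\end{lemma}

\begin{proof}
The drift $v$ is $C^1$. Taking $\phi$ independent of $u$ in \eqref{weak}, we get
$L\int_{S_2}F\,d\mu=v'=L1$. Hence $\int_{S_2}F\,d\mu=1$.

Let $F_n=\int_0^1Fe_nw\,ds\in L^1(S_2)$. The choice $\phi=we_n\varphi(u)$ gives
$(\nu_n-A)F_n=\gamma_n/(4\pi)$ in the sense of distributions on $S_2$. We test
this equation with $e^{-\nu_n\tau}S_\tau^*\varphi$, where $\varphi$ is smooth,
and integrate in $\tau$. We obtain
\begin{equation}\label{duh}
F_n=\gamma_n\int_0^te^{-\nu_n\tau}\psi(\tau)\,d\tau+e^{-\nu_nt}S_tF_n .
\end{equation}
We claim that the last term tends to $0$ in measure as $t\to\infty$. If $F\geq0$
and $\Gamma\leq2$, then $|v'|\leq2$, so $\nu_1\geq\pi^2-1$ by \eqref{schr}, while
$\|S_t\|_{L^1\to L^1}\leq e^{2t}$. If $\epsilon\geq0$, we use two consequences of
\eqref{jac}:
$$
\int_{S_2}|S_tF_n|\,|e^{-t\kappa}u|^\epsilon d\mu=\|F_n\|_{L^1},\qquad
\mu\big\{|e^{-t\kappa}u|<\eta\big\}\leq4\pi\eta^3\quad(\eta>0).
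$$
They give
$\mu\{e^{-\nu_nt}|S_tF_n|>\eta\}\leq4\pi\eta^3+\eta^{-1-\epsilon}e^{-\nu_nt}\|F_n\|_{L^1}$,
and the claim follows because $\nu_n>0$.

For $n=1$, monotone convergence in \eqref{duh} now yields
$\gamma_1\int_0^\infty e^{-\nu_1t}M\,dt=\|F_1\|_{L^1}<\infty$. By Lemma
\ref{growth}, $\nu_1>\omega$. Then \eqref{duh} shows that $F$ and $\av\psi$ have
the same coefficients for all $n$. So $F=\av\psi$ and $\av M=1$.
\end{proof}

To construct admissible drifts, we replace $\kappa$ by $\eta\kappa$, with
$\eta\geq0$. This changes $M$ into $M_\eta(t)=M(\eta t)$ and $\omega$ into
$\eta\omega$. Let $\mathcal V=\{v\in C^1([0,1]):v(0)=0\}$.

\begin{lemma}\label{cont}
For any $\eta_1>0$ there is a compact connected set
$\mathcal C\subset[0,\eta_1]\times\mathcal V$ which contains $(0,0)$, meets
$\{\eta=\eta_1\}$, and consists of pairs $(\eta,v)$ such that $v$ is admissible
for $\eta\kappa$.
\end{lemma}

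\begin{proof}
On the relatively open set
$\mathcal O=\{(\eta,v)\in[0,\eta_1]\times\mathcal V:\nu_1(v)>\eta\omega\}$ we define
$$
\Phi(\eta,v)(s)=\int_0^s\frac{\av{M_\eta'}}{\av{M_\eta}}\,ds' ,
$$
where the brackets are computed with the drift $v$. The denominator is positive
on $[0,1]$. By \eqref{ibp}, $\Phi:\mathcal O\to\mathcal V$ is continuous. By
Lemma \ref{lin} and \eqref{L}, it is locally bounded with values in $C^2$, hence
locally compact.

If $\Phi(\eta,v)=v$, then $m=\av{M_\eta}$ satisfies $Lm=v'm$, that is, $m''=vm'$.
As $m(0)=m(1)=1$, we get $m=1$. Thus the fixed points are admissible.

Let us check that the set of fixed points is compact in $\mathcal O$. They
satisfy $|v'|\leq\eta_1\Gamma$. Moreover $v'$ vanishes at both ends and
$|L(v')|=|\av{M_\eta''}|\leq C\av{M_\eta}=C$. By \eqref{L}, $v''$ is uniformly
bounded, so the fixed points stay in a compact subset of $\mathcal V$. Next,
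multiplying $\av{M_\eta}=1$ by $e_1w$ and integrating, we find
$$
\int_0^\infty e^{-\nu_1t}M_\eta(t)\,dt=\frac1{\gamma_1}\int_0^1e_1w\,ds .
$$
The right-hand side is continuous on $\mathcal V$, hence bounded on that compact
set. If $\omega>0$, the left-hand side is at least $c/(\nu_1-\eta\omega)$ by
Lemma \ref{growth}, so $\nu_1-\eta\omega$ stays away from $0$. If $\omega=0$,
then $\mathcal O=[0,\eta_1]\times\mathcal V$. In both cases, a limit of fixed
points belongs to $\mathcal O$ and is a fixed point.

The set of fixed points therefore has a bounded open neighbourhood, with closure
in $\mathcal O$, on which $\Phi$ is compact. Since $\Phi(0,\cdot)=0$, the degree
at $\eta=0$ is $1$. The Leray-Schauder continuation theorem \cite{LS} provides
$\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{cont} with $\eta_1=1$ gives an admissible drift, and Lemma
\ref{direct} gives the solution. The last assertion follows from Lemmas
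\ref{converse} and \ref{direct}.
\end{proof}

\section{Some results on admissible drifts.}\label{s5}

Let $v$ be admissible on $[0,l]$. We have $\av M'(0)=0$, $(\rho^0)'(0)=-q_0$ and
$(\rho^1)'(0)=q_1$. Hence \eqref{der} and Lemma \ref{flux} give the balance of
fluxes at $s=0$:
\begin{equation}\label{bal}
q_1\,\E M(T)+\int_0^\infty(M-1)\,\Pi\,dt=q_0 .
\end{equation}

In Sections \ref{s5} and \ref{s6}, the scalar product $(\cdot,\cdot)$ and the
norms $\|\cdot\|_r$ refer to the probability measure $w\,ds/\bar x=dx/\bar x$.
The operator $N=-\frac{d^2}{ds^2}+v\frac d{ds}$, with Neumann conditions, is
self-adjoint for this product, and $P_t=e^{-tN}$ is a symmetric Markov
semigroup. Since $(N\xi)'=L(\xi')$, an orthonormal basis of eigenfunctions is
$$
\xi_0=1,\qquad\xi_n=(\bar x/\nu_n)^{1/2}\,\frac{(we_n)'}w,\qquad
N\xi_n=\nu_n\xi_n\quad(n\geq1).
$$
For $z\in H^1(0,l)$ we write $z_n=(z,\xi_n)$ and
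$\cE(z)=\|z'\|_2^2=\sum_{n\geq1}\nu_nz_n^2$. We also put
$$
b_n=\nu_n\int_0^\infty e^{-\nu_nt}M(t)\,dt .
$$

\begin{lemma}\label{anchor}
If $\epsilon\geq0$, then $w\geq w\rho\geq1-x/\bar x$ and
\begin{equation}\label{sum}
\sum_{n\geq1}(b_n-1)\,\xi_n(0)^2=\bar x\int_0^\infty(M-1)\,\Pi\,dt\leq1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $M\geq1$, we have $\rho=\av1\leq\av M=1$. Moreover
$w\rho\geq w\rho^0=1-x/\bar x$. The equality in \eqref{sum} comes from
$\xi_n(0)^2=\bar x\,e_n'(0)^2/\nu_n$, and the inequality from \eqref{bal}.
\end{proof}

\begin{lemma}\label{poinc}
Let $\nu_*$ be the first eigenvalue of \eqref{schr} with a Neumann condition at
$0$ and a Dirichlet condition at $l$. Then $\nu_*\|z\|_2^2\leq\cE(z)$ whenever
$z(0)=0$. If $v'\geq0$, then $\nu_*\geq\nu_1/4$.
\end{lemma}

\begin{proof}
Let $g=w^{-1}\int_s^lwz$ and $y=\sqrt w\,g$. Then $\|z\|_2^2=(g,z')$. Since
$v(0)=0$ and $y(l)=0$, we also have
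$$
\int_0^lwz^2=\int_0^l\Big(y'-\frac v2y\Big)^2
=\int_0^l\Big[y'^2+\Big(\frac{v'}2+\frac{v^2}4\Big)y^2\Big]\geq\nu_*\int_0^lwg^2 .
$$
The first claim follows by the Cauchy-Schwarz inequality. If we extend the
potential of \eqref{schr} evenly to $[-l,l]$, the first two Dirichlet eigenvalues
are $\nu_*$ and $\nu_1$. By \cite{AB}, the ratio of the second to the first
Dirichlet eigenvalue of a one-dimensional Schr\"odinger operator with nonnegative
potential is at most $4$. This gives the second claim.
\end{proof}

Now let $\tilde v$ be a second admissible drift for the same data, with
associated functions $\tilde p$, $\tilde\rho$. We set
$$
z=v-\tilde v,\qquad\alpha(t,s)=\int_0^\infty M(\tau+t)\,\tilde p(\tau,s)\,d\tau .
$$
Thus $z(0)=0$, and $\alpha(t,s)$ is the mean of $M(\tau+t)/M(\tau)$ for the
probability measure $M(\tau)\tilde p(\tau,s)\,d\tau$.

\begin{lemma}\label{orth}
For all $n\geq1$ and $\lambda\in\R$, we have
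\begin{align}
&\int_0^\infty e^{-\nu_nt}\big(\alpha(t)z,\xi_n\big)\,dt=0,\label{o1}\\
&\int_0^\infty e^{-\nu_nt}\big((\lambda\alpha-\partial_t\alpha)(t)\,z,\xi_n\big)\,dt=z_n .\label{o2}
\end{align}
\end{lemma}

\begin{proof}
Define $\hat\alpha$ like $\alpha$, with $p$ in place of $\tilde p$. The difference
$\hat\alpha-\alpha$ vanishes for $t=0$ and for $s\in\{0,l\}$. Both functions are
$O(e^{\nu t})$ for every $\nu>\omega$. By Lemma \ref{lin},
$$
L(\hat\alpha-\alpha)=\partial_t(\hat\alpha-\alpha)-\partial_s(z\alpha).
$$
Hence $y_n(t)=\int_0^l(\hat\alpha-\alpha)we_n\,ds$ satisfies
$\nu_ny_n-y_n'=\int_0^lz\alpha\,(we_n)'ds$ and $y_n(0)=0$. Multiplying by
$e^{-\nu_nt}$ and integrating, we get \eqref{o1}. Formula \eqref{o2} follows by an
integration by parts, since $\alpha(0)=1$.
\end{proof}

\section{Proof of the uniqueness results.}\label{s6}

By Theorem \ref{T1} and Lemma \ref{converse}, Theorem \ref{T2} will be proved once
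we show that $z=0$ in each of the four cases. We write $\cE=\cE(z)$. The value
$\epsilon=0$ belongs to case (i), so we assume $\epsilon>0$ in the other cases.

\subsection{Moderate flows.}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
Here $l=1$ and $\Gamma\leq2$. By \eqref{vp} and \eqref{schr}, we have
$\nu_1\geq\pi^2-1>8$ and $\nu_*\geq\pi^2/4-1>1$. Moreover
$|\partial_t\alpha|\leq2e^{2t}$. We multiply \eqref{o2}, with $\lambda=0$, by
$\nu_nz_n$ and sum over $n$. Writing $e^{2t}=e^{-3t}e^{5t}$ and using the
Cauchy-Schwarz inequality, we get
$$
\cE\leq2\|z\|_2\int_0^\infty e^{2t}\|NP_tz\|_2\,dt
\leq2\|z\|_2\Big(\frac16\sum_{n\geq1}\frac{\nu_n^2z_n^2}{2\nu_n-10}\Big)^{1/2}
\leq\Big(\frac89\Big)^{1/2}\|z\|_2\,\cE^{1/2}.
$$
As $\|z\|_2^2\leq\cE$ by Lemma \ref{poinc}, we conclude that $z=0$.
\end{proof}

\subsection{Shear and plane elliptic flows.}

We assume (ii) and write $\det\kappa_2=\Omega^2$. Then
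$e^{t\kappa_2}=\cos(\Omega t)I+\Omega^{-1}\sin(\Omega t)\kappa_2$, where
$\Omega^{-1}\sin(\Omega t)$ means $t$ if $\Omega=0$. The squares of the two
singular values of this matrix have product $1$ and sum $2+y(t)$, with
\begin{equation}\label{y}
y(t)=(\kappa:\kappa-2\Omega^2)\,\Omega^{-2}\sin^2(\Omega t)\geq0 .
\end{equation}
In particular $M$ is even and $M(t)\leq C(1+t^2)$. On finite signed measures on
$\R$ with a finite second absolute moment, we define the symmetric form
$$
\cB(U,Y)=\iint M(t-t')\,U(dt)\,Y(dt') .
$$

\begin{lemma}\label{lor}
If $\cB(U,U)>0$ and $\cB(U,Y)=0$, then $\cB(Y,Y)\leq0$.
\end{lemma}

\begin{proof}
It is enough to show that $\cB$ is nonpositive on measures of total mass zero,
because it cannot then be positive definite on a plane. The kernel $y(t-t')$ has
this property, since $y$ is a nonnegative multiple of $t^2$ or of
$1-\cos2\Omega t$. This settles the case $\epsilon=2$, where $M=1+y/3$.

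For $0<\epsilon<2$, $M(t)$ is a constant multiple of $\E|e^{t\kappa}Z|^\epsilon$,
where $Z$ is a standard Gaussian vector of $\R^3$. From the formula
$|\zeta|^\epsilon=c\int_0^\infty(1-e^{-\sigma|\zeta|^2/2})\sigma^{-1-\epsilon/2}d\sigma$
we deduce that
$$
M(t)=c_\epsilon\int_0^\infty\Big(1-(1+\sigma)^{-1/2}
\big[(1+\sigma)^2+\sigma y(t)\big]^{-1/2}\Big)\frac{d\sigma}{\sigma^{1+\epsilon/2}},
\qquad c_\epsilon>0 .
$$
The function $[(1+\sigma)^2+\sigma y(t)]^{-1/2}$ is a positive mixture of the
functions $e^{-\eta y(t)}$, $\eta\geq0$. These are positive definite by
Schoenberg's theorem (\cite{BCR}, Chapter 3, Theorem 2.2). The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
For $n\geq0$, let $Y_n$ be the measure on $]0,\infty[$ with density
$(z\tilde p(t),\xi_n)$. By \eqref{p}, $\|\tilde p(t)\|_2$ is $O(t^{-3/4})$ near
$0$ and decays exponentially at infinity. So we may apply Parseval's identity
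under the integral sign. Since $M\geq1$ and $\tilde p\geq0$, this gives
\begin{equation}\label{pars}
\sum_{n\geq0}\cB(Y_n,Y_n)=\iint M(t-t')\big(z\tilde p(t),z\tilde p(t')\big)\,dt\,dt'
\geq\|z\tilde\rho\|_2^2 .
\end{equation}
We shall prove that the left-hand side is nonpositive.

The Dirac mass $\delta_0$ satisfies $\cB(\delta_0,\delta_0)=1$ and
$\cB(\delta_0,Y_n)=z_n$. Lemma \ref{lor}, applied to $\delta_0$ and
$Y_0-z_0\delta_0$, gives $\cB(Y_0,Y_0)\leq z_0^2$.

For $n\geq1$, let $U_n$ be the measure with density $\nu_ne^{\nu_nt}$ on
$]-\infty,0[$. Relation \eqref{o1} means that $\cB(U_n,Y_n)=0$. The distance
between two independent exponential variables of rate $\nu_n$ is again exponential
of rate $\nu_n$. Hence
$$
\cB(U_n,U_n)=\cB(U_n,\delta_0)=b_n>0 .
$$
It follows that $\delta_0-U_n$ is also $\cB$-orthogonal to $U_n$, and that
$\cB(\delta_0-U_n,\delta_0-U_n)=1-b_n$. By Lemma \ref{lor}, the form $-\cB$
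satisfies the Cauchy-Schwarz inequality on the orthogonal of $U_n$. Therefore
$\cB(Y_n,Y_n)\leq0$ and
$$
z_n^2=\cB(\delta_0-U_n,Y_n)^2\leq-(b_n-1)\,\cB(Y_n,Y_n).
$$
The expansion of $z$ converges in $H^1$, and $z(0)=0$. With \eqref{sum}, we obtain
$$
\cB(Y_0,Y_0)\leq z_0^2=\Big(\sum_{n\geq1}z_n\xi_n(0)\Big)^2\leq-\sum_{n\geq1}\cB(Y_n,Y_n).
$$
By \eqref{pars}, $z\tilde\rho=0$. Hence $z=0$.
\end{proof}

\subsection{Irrotational flows.}

\begin{proof}[Proof of Theorem \ref{T2} (iii)]
Since $\kappa$ is normal, $|e^{t\kappa}u|^2=\sum_ie^{2\lambda_it}u_i^2$ in a
suitable orthonormal basis. Hence $M$ is log-convex. As $M'(0)=0$, we have
$M'\geq0$ on $[0,\infty[$, and $v'\geq0$ by \eqref{vp}. If $\omega=0$, then $M=1$
and $v=\tilde v=0$. Otherwise, we may assume by scaling that $\omega=1$. Then
$\nu_1>1$, and Lemma \ref{poinc} gives
\begin{equation}\label{p4}
\|z\|_2^2\leq4\cE .
\end{equation}
The function $k=1-M'/M$ is analytic and decreases from $1$ to $0$, so it is
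positive. By Lemma \ref{growth}, $\exp(-\int_0^tk)=e^{-t}M(t)\geq1/2$. Thus
$\int_0^\infty k\leq\log2<7/10$.

Let $h=e^{-t}(\alpha-\partial_t\alpha)$. For each $s$, the function $h(\cdot,s)$
is a mean, for a probability measure in $\tau$, of the functions
$$
h_\tau(t)=k(\tau+t)\exp\Big(-\int_\tau^{\tau+t}k\Big).
$$
Put $m=\int_0^\infty h_\tau\,dt=1-\exp(-\int_\tau^\infty k)$. Since
$k(\tau+t)\leq k(t)$, we have
$\int_0^\infty h_\tau^2/k\,dt\leq\frac12(1-(1-m)^2)$. Consequently
\begin{equation}\label{hk}
\int_0^\infty\frac{(h_\tau-k/3)^2}k\,dt\leq\frac m3-\frac{m^2}2+\frac7{90}
\leq\frac1{18}+\frac7{90}=\frac2{15}.
\end{equation}
By convexity, the same bound holds for $h(\cdot,s)$. Next, let
$\zeta=2(\nu_n-1)>0$. Since $0\leq k\leq1$ and $\int_0^\infty k\leq1$,
\begin{equation}\label{kz}
\nu_n\int_0^\infty k\,e^{-\zeta t}dt\leq\Big(1+\frac\zeta2\Big)\frac{1-e^{-\zeta}}\zeta\leq1 .
\end{equation}
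We now write \eqref{o2}, with $\lambda=1$, in the form
$$
\Big(1-\frac13\int_0^\infty k\,e^{-(\nu_n-1)t}dt\Big)z_n
=\int_0^\infty e^{-(\nu_n-1)t}\big((h-k/3)z,\xi_n\big)\,dt .
$$
The factor on the left is at least $23/30$. We multiply by $\nu_nz_n$, sum over
$n\geq1$, and use the Cauchy-Schwarz inequality in $(n,t)$. By \eqref{hk},
\eqref{kz} and \eqref{p4},
$$
\frac{23}{30}\,\cE\leq\Big(\int_0^\infty\frac{\|(h-k/3)z\|_2^2}k\,dt\Big)^{1/2}
\Big(\sum_{n\geq1}\nu_n^2z_n^2\int_0^\infty k\,e^{-2(\nu_n-1)t}dt\Big)^{1/2}
\leq\Big(\frac8{15}\Big)^{1/2}\cE .
$$
Since $8/15<(23/30)^2$, we get $\cE=0$ and $z=0$.
\end{proof}

\subsection{Arbitrary flows.}

In this subsection $0<\epsilon\leq1$, and $c$, $C$ denote positive {\it absolute}
constants. By scaling we assume that $\bar x=1$, so that $w\geq1-x$ by Lemma
\ref{anchor}. The functions
$$
d(t)=\log\|e^{t\kappa}\|,\qquad D(t)=\max_{|\tau|\leq t}d(\tau)
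$$
are nonnegative and subadditive. Since $\det e^{t\kappa}=1$, we have
$d(-t)\leq2d(t)$. We first show that the normalization $\bar x=1$ limits the
deformation, whatever the matrix $\kappa$.

\begin{lemma}\label{deform}
We have $\omega\leq C$, and $D(t)\leq C\epsilon^{-1/2}t^{1/4}$ for
$0\leq t\leq\epsilon^2$.
\end{lemma}

\begin{proof}
Let $t_*$ be the largest $t\leq1$ such that $\epsilon D(t)\leq1$. Then
$\epsilon D(t)\leq1+t/t_*$ for all $t\geq0$.

We begin with an upper bound for $w$. Let
$K(\tau)=\inf_{t\geq0}e^{t/t_*}M(\tau+t)$. Since
$M(\tau+t)\geq e^{-\epsilon D(t)}M(\tau)$ and $M\geq1$, we have $M/e\leq K\leq M$
and $K(0)=1$. Moreover $\log K$ is Lipschitz, so that $K$ is tempered, and
$e^{\tau/t_*}K(\tau)$ is nondecreasing, so that $K'\geq-K/t_*$. The function
$h=w\av K$ satisfies $w/e\leq h\leq w$ and $h(0)=w(0)=1$. Hence
$h_x(0)\leq w_x(0)=0$. For $x\leq1/2$, Lemma \ref{lin} and \eqref{L} give
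$h_{xx}=-\av{K'}/w\leq2/t_*$, and so $h\leq1+x^2/t_*$. Therefore
$$
1/2\leq w\leq4\qquad\textrm{for }x\leq\sqrt{t_*}/2 .
$$

Let $0<t\leq t_*/4$, and let $(\nu,\hat e)$ be the first normalized eigenpair of
$L$ on the subinterval $\{x\leq\sqrt t\}$. The function $\chi=w\hat e\geq0$
satisfies $-\chi_{xx}=\nu\chi/w^2$, so $\nu\leq16\pi^2/t$. It is concave, so
$1=\int\chi^2w^{-2}dx\leq\frac43\hat e'(0)^2t^{3/2}$. By Lemma \ref{flux},
$\Pi\geq ct^{-3/2}$ on $]0,t]$. Then \eqref{sum} gives
\begin{equation}\label{intM}
\int_0^t(M-1)\,d\tau\leq Ct^{3/2}\qquad\textrm{for }t\leq t_*/4 .
\end{equation}

Next we bound $M-1$ from below. Put $\vartheta(y)=\min(|y|,y^2)$ and
$Y(u)=\log|e^{\tau\kappa}u|$. By \eqref{jac},
$$
M(\tau)-1\geq\frac\epsilon{4\pi}\int_{S_2}Y\,d\mu
=\frac\epsilon{12\pi}\int_{S_2}\big(e^{-3Y}-1+3Y\big)d\mu
\geq c\,\epsilon\int_{S_2}\vartheta(Y)\,d\mu .
$$
The smallest singular value of $e^{\tau\kappa}$ is at least $e^{-2d(\tau)}$. If
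$\phi$ is the angle between $u$ and a most stretched direction, the concavity of
the logarithm gives $Y\geq d(\tau)(1-3\sin^2\phi)$. So $Y\geq d(\tau)/2$ on a set
of fixed positive measure, and $M(\tau)-1\geq c\,\epsilon\,\vartheta(d(\tau))$.

Since $d(t)\leq d(\tau)+d(t-\tau)$, we have $d\geq d(t)/2$ on at least half of
$[0,t]$. Thus \eqref{intM} implies $\epsilon\,\vartheta(d(t))\leq C\sqrt t$ for
$t\leq t_*/4$. As $D(t)\leq4D(t/4)\leq8\max_{[0,t/4]}d$, we get
\begin{equation}\label{thD}
\epsilon\,\vartheta(D(t))\leq C\sqrt t\qquad\textrm{for }t\leq t_* .
\end{equation}
If $t_*<1$, then $D(t_*)=1/\epsilon\geq1$ and \eqref{thD} gives
$1\leq C\sqrt{t_*}$. So $t_*\geq c$ in all cases. It follows that
$\omega\leq\epsilon D(1)\leq C$ and, by subadditivity, that \eqref{thD} holds for
all $t\leq1$. For $t\leq\epsilon^2$ this gives first $D(t)\leq C$, and then
$\epsilon D(t)^2\leq C\sqrt t$.
\end{proof}

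\begin{lemma}\label{alpha}
For all $t\geq0$ and all $s$, we have
$|\log(e^{-\omega t}\alpha(t,s))|\leq C\epsilon^{1/2}t^{1/4}$.
\end{lemma}

\begin{proof}
It suffices to prove this bound for $\Delta=|\log(e^{-\omega t}M(\tau+t)/M(\tau))|$,
uniformly in $\tau\geq0$. Let $t_0=\epsilon^2$. For $t\leq t_0$ we have
$\Delta\leq2\epsilon D(t)$, and Lemma \ref{deform} applies.

For $t\geq t_0$, consider $B=e^{t_0(\kappa-\lambda_+I)}$. Its spectral radius is
$1$, and $\|B^{\pm1}\|\leq C$ by Lemma \ref{deform}. By Cramer's rule,
$\|(\zeta-B)^{-1}\|\leq C\,\mathrm{dist}(\zeta,\mathrm{spec}\,B)^{-3}$ for
$|\zeta|\leq2$. Given $n\geq1$, choose $r_0\in[1-\frac1{2n},1]$ at distance at
least $\frac1{16n}$ from the moduli of the three eigenvalues. Let $P$ be the
spectral projector of $B$ for the disc $|\zeta|<r_0$. Cauchy integrals on the
circles $|\zeta|=r_0$ and $|\zeta|=1+1/n$ give
$$
\|B^mP\|\leq Cn^3\quad(m\geq0),\qquad\|B^{\pm n}(I-P)\|\leq Cn^3 .
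$$
In particular $\|B^{m+n}\|\leq Cn^3\|B^m\|$. Since
$B^m=B^mP+B^{m+n}B^{-n}(I-P)$ and $\|B^{m+n}\|\geq1$, we also have
$\|B^m\|\leq Cn^3\|B^{m+n}\|$. We take for $m$ and $n$ the integer parts of
$\tau/t_0$ and $t/t_0$. With Lemma \ref{growth} and $D(t_0)\leq C$, we obtain
$$
\Delta\leq C\epsilon\log(2+t/t_0)\leq C\epsilon\,(t/t_0)^{1/4}=C\epsilon^{1/2}t^{1/4}.
\qedhere
$$
\end{proof}

\begin{lemma}\label{semi}
We have $\nu_1\geq\omega+1/16$. Moreover there is an absolute exponent $r>2$ such
that the operators $R_tg=e^{\omega t}(N-\omega)P_t\big(g-(g,1)\big)$ satisfy
$$
\|R_tg\|_r+|(R_tg)(0)|\leq C\,t^{-1-1/(2r)}e^{-t/40}\|g\|_r\qquad(t>0).
$$
\end{lemma}

\begin{proof}
Let $h=w\av{e^{\omega t}}$. Then $-h_{xx}=\omega h/w^2$. Since
$1\leq e^{\omega t}\leq2M$, we have $h>0$ and $1-x\leq h\leq2w$. Write
$we_1=h\chi$. An integration by parts and Hardy's inequality give
$$
(\nu_1-\omega)\int_0^1\frac{h^2\chi^2}{w^2}\,dx=\int_0^1h^2\chi_x^2\,dx
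\geq\int_0^1(1-x)^2\chi_x^2\,dx\geq\frac14\int_0^1\chi^2dx .
$$
This proves the first claim.

Interpolating between $L^2$ and $L^\infty$, we have
$\|P_t(g-(g,1))\|_r\leq2e^{-2\nu_1t/r}\|g\|_r$ for $r\geq2$. Since $\omega\leq C$,
we can fix an absolute $r>2$ such that $2\nu_1/r\geq\omega+1/32$. By Stein's
theorem (\cite{St}, Chapter III), a symmetric Markov semigroup is bounded and
analytic on $L^r$, $1<r<\infty$, with constants depending only on $r$. Thus
$\|NP_tg\|_r\leq Ct^{-1}\|g\|_r$.

Since $w\geq1/2$ for $x\leq1/2$, we have
$\phi(0)^2\leq C\|\phi\|_2(\|\phi\|_2+\|\phi'\|_2)$ for all $\phi\in H^1(0,l)$.
Hence $|(P_tg)(0)|\leq C(1+t^{-1/4})\|g\|_2$. Interpolation with the trivial
$L^\infty$ bound gives $|(P_tg)(0)|\leq C(1+t^{-1/(2r)})\|g\|_r$. It remains to
combine these three estimates, writing $P_t=P_{t/2}P_{t/2}$ for $t\leq3$ and
$P_t=P_1P_1P_{t-2}$ for $t\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (iv)]
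Let $g_t=(1-e^{-\omega t}\alpha(t))z$. By Lemma \ref{alpha},
$\|g_t\|_r\leq C\epsilon^{1/2}t^{1/4}e^{Ct^{1/4}}\|z\|_r$. Since $1/(2r)<1/4$, it
follows that
\begin{equation}\label{small}
\int_0^\infty t^{-1-1/(2r)}e^{-t/40}\|g_t\|_r\,dt\leq C\epsilon^{1/2}\|z\|_r .
\end{equation}
By Lemma \ref{semi}, the integral $\int_0^\infty R_tg_t\,dt$ converges in $L^r$.
By \eqref{o1}, its coefficient on $\xi_n$ is $z_n$ for all $n\geq1$. Therefore
$$
z-z_0=\int_0^\infty R_tg_t\,dt,\qquad\|z-z_0\|_r\leq C\epsilon^{1/2}\|z\|_r .
$$
We apply $P_\tau$ to this identity and evaluate at $s=0$. As $P_\tau$ commutes
with $R_t$ and is a contraction of $L^r$, Lemma \ref{semi} and \eqref{small} give
$|(P_\tau z)(0)-z_0|\leq C\epsilon^{1/2}\|z\|_r$. When $\tau\to0$,
$(P_\tau z)(0)$ tends to $z(0)=0$. Hence $|z_0|\leq C\epsilon^{1/2}\|z\|_r$, and
finally $\|z\|_r\leq C\epsilon^{1/2}\|z\|_r$. So $z=0$ if $\epsilon$ is below an
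absolute constant.
\end{proof}

\section{Proof of multiplicity for negative $\epsilon$.}\label{s7}

We fix $\epsilon=-\beta$ with $0<\beta<1$, and $J\in\mathbb N^*$. For small
$\delta>0$, we consider on $[0,l]$ the plane flow $\kappa$ with
$$
\kappa_2=\begin{pmatrix}0&1\\-\delta^2&0\end{pmatrix}.
$$
By scaling, this is the problem on $[0,1]$ for the gradient $l^2\kappa$. In this
section, the positive constants $c$, $C$ and those implied by $\asymp$ depend only
on $\beta$ and $J$. We have $\Gamma\leq1$ and $M\leq1$. By \eqref{y} and Lemma
\ref{growth}, $M$ has period $\pi/\delta$ and
\begin{equation}\label{Md}
M(t)\asymp\Big(1+\mathrm{dist}\big(t,\tfrac\pi\delta\mathbb Z\big)\Big)^{-\beta},
\qquad m:=\min M\asymp\delta^\beta,\qquad\int_0^{\pi/\delta}M\,dt\asymp\delta^{\beta-1}.
\end{equation}
To an admissible drift we associate the numbers
$$
\theta=\E T=\sum_{n\geq1}\nu_n^{-1},\qquad q=q_1-q_0,\qquad a=mq .
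$$
The number $\theta$ is the mean time needed by a segment to cross the chain. We
shall see that $l$ is much smaller when $\theta$ is at a peak of $M$ than when
$\theta$ is between two peaks. Note that if $l\leq1$, then
$\nu_n\geq n^2\pi^2-1/2$, so that $\theta\leq1$.

\begin{lemma}\label{length}
For $\delta$ small, every admissible drift on $[0,l]$, $l\geq1$, satisfies
\begin{align}
&a\asymp\frac{\delta^\beta}{\E M(T)},\qquad c\delta^\beta\leq a\leq C,\qquad
\nu_1\geq\frac{a^2}4,\label{a}\\
&a\theta\leq l\leq Ca\Big(\theta+\frac1\delta\Big)+C\delta^{-\beta}\log\frac1\delta .\label{l}
\end{align}
\end{lemma}

\begin{proof}
On $[0,1]$ we have $|v|\leq1$ and $|v'|\leq1$. Lemma \ref{flux} with $l'=1$ gives
$\Pi(t)\geq ce^{-Ct}$. By \eqref{Md}, $1-M\geq1/2$ on an interval which does not
depend on $\delta$. Hence $\int_0^\infty(1-M)\Pi\,dt\geq c$.

The function $\phi=\av{e^{-t}}^0$ solves $L\phi=-\phi$, with $\phi(0)=1$ and
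$\phi(1)\geq0$. In view of \eqref{schr} and of the bounds on $v$ in $[0,1]$, this
forces $-\phi'(0)\leq C$. Since $1-M\leq\min(1,t)\leq2(1-e^{-t})$, formula
\eqref{der} gives
$$
q_0+\int_0^\infty(1-M)\Pi\,dt\leq-2\phi'(0)\leq C .
$$
By \eqref{bal}, we deduce that $q_1\E M(T)\asymp1$ and
$q\geq q_1\E M(T)-q_0\geq c$. As $q_0\leq C$, we have $q\asymp q_1$. This gives
the first two estimates of \eqref{a}, because $m\leq\E M(T)\leq1$.

Let $\sigma=w\rho=1+qx$. From $m\rho\leq\av M=1$ we get $w\geq m\sigma\geq ax$.
Since $\nu_1$ is the minimum of $\int\chi_x^2dx/\int\chi^2w^{-2}dx$ on $H^1_0$,
Hardy's inequality gives $\nu_1\geq a^2/4$. We also get $\sigma'=qw\geq a\sigma$,
and therefore
\begin{equation}\label{layers}
\frac x{\bar x}\leq\frac{\sigma(s)}{\sigma(l)}\leq e^{-a(l-s)},\qquad
\rho^0\leq\frac1w\leq\frac{e^{-as}}m .
\end{equation}
The coefficient of $\rho^0$ on $e_n$ is $e_n'(0)/\nu_n$. Hence, by \eqref{p} and
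Lemma \ref{flux},
$$
\int_0^lp^1(t,s)\Big(1-\frac x{\bar x}\Big)ds=\int_t^\infty\partial_sp^1(\tau,0)\,d\tau
=q_1\,\mathbb P(T>t).
$$
Integrating $\av M=1$ over $[0,l]$, we obtain
$$
l=q_1\,\E\int_0^TM\,dt+\int_0^l\av M^1\,\frac x{\bar x}\,ds+\int_0^l\av M^0\,ds .
$$
We have $\av M^1\leq1$ and $\av M^0\leq\min(1,\rho^0)$. So, by \eqref{layers}, the
sum of the last two terms lies between $0$ and $(2+\log(1/m))/a$. By \eqref{Md},
$m\theta\leq\E\int_0^TM\,dt\leq Cm(\theta+1/\delta)$. This proves \eqref{l}.
\end{proof}

\begin{lemma}\label{fold}
For $\delta$ small, there is $l_*>0$ such that, for $j=1,\dots,J$, every
admissible drift on an interval $[0,l]$ satisfies
$$
\delta\theta=j\pi\ \Longrightarrow\ l<l_*,\qquad\qquad
\delta\theta=(j+\tfrac12)\pi\ \Longrightarrow\ l>l_* .
$$
\end{lemma}

\begin{proof}
In both cases $\theta>1$, so $l\geq1$ and Lemma \ref{length} applies.

Assume that $\delta\theta=j\pi$. The variance of $T$ is
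$\sum_n\nu_n^{-2}\leq\theta/\nu_1\leq C/(\delta a^2)$. By \eqref{Md} and Jensen's
inequality,
$$
\E M(T)\geq c\,\big(1+\E|T-\theta|\big)^{-\beta}\geq c\,\big(a\sqrt\delta\,\big)^\beta .
$$
With \eqref{a}, this gives $a^{1+\beta}\leq C\delta^{\beta/2}$. Then \eqref{l}
yields
\begin{equation}\label{short}
\delta l\leq C\delta^{\beta/(2+2\beta)}+C\delta^{1-\beta}\log(1/\delta).
\end{equation}

Assume now that $\delta\theta=(j+\frac12)\pi$. The density $f$ of $T$ is
log-concave, because log-concavity is preserved by convolutions and by weak
limits. Let $H=f(t_1)$ be its maximum. Since $f$ is unimodal with integral $1$, we
have $f(t_1\pm2/H)\leq H/2$. By log-concavity, $f(t)\leq2H\,2^{-H|t-t_1|/2}$ for
all $t$. It follows that $|\theta-t_1|\leq C/H$, and so
$f(t)\leq CHe^{-cH|t-\theta|}$. Let $I_n=\{t:|\delta t-n\pi|\leq\pi/4\}$. Then
$$
\sum_{n\in\mathbb Z}\sup_{I_n}f\leq CH\sum_{n\in\mathbb Z}e^{-cH|n-j-1/2|/\delta}\leq C\delta .
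$$
By \eqref{Md}, we have $\int_{I_n}M\,dt\leq C\delta^{\beta-1}$, and
$M\leq C\delta^\beta$ outside the intervals $I_n$. Therefore
$\E M(T)\leq C\delta^\beta$. By \eqref{a} and \eqref{l}, we get $a\geq c$ and
$\delta l\geq c_1$, where $c_1>0$ does not depend on $\delta$.

The right-hand side of \eqref{short} tends to $0$ with $\delta$, so
$l_*=c_1/(2\delta)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\delta$ and $l_*$ as in Lemma \ref{fold}, and let $\mathcal C$ be given by
Lemma \ref{cont}. By scaling, a point $(\eta,v)\in\mathcal C$ with $\eta>0$ defines
an admissible drift for $\kappa$ on $[0,l]$, where $l=\sqrt\eta$. The corresponding
mean time $\theta=\eta\sum_n\nu_n(v)^{-1}$ is continuous on $\mathcal C$ and
vanishes at $(0,0)$. By \eqref{a} and \eqref{l}, we can choose $\eta_1$ so large
that $\delta\theta>(J+1)\pi$ when $\eta=\eta_1$.

Let $1\leq j\leq J$. The two sets
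$$
\{\delta\theta\leq j\pi\}\cup\{\delta\theta\leq(j+\tfrac12)\pi,\ l\leq l_*\},\qquad
\{\delta\theta\geq(j+\tfrac12)\pi\}\cup\{\delta\theta\geq j\pi,\ l\geq l_*\}
$$
are closed and nonempty, and they cover $\mathcal C$. As $\mathcal C$ is connected,
they have a common point. By Lemma \ref{fold}, this point satisfies $l=l_*$ and
$j\pi<\delta\theta<(j+\frac12)\pi$. We thus obtain $J$ distinct admissible drifts
on $[0,1]$ for the gradient $l_*^2\kappa$. By Lemma \ref{direct}, they are the
drifts of $J$ distinct probability solutions satisfying \eqref{reg}.
\end{proof}

\section{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\begin{thebibliography}{99}

\bibitem{AB} M. S. Ashbaugh, R. Benguria, Best constant for the ratio of the first
two eigenvalues of one-dimensional Schr\"odinger operators with positive
potentials, Proc. Amer. Math. Soc. 99 (1987), 598--599.

\bibitem{BCR} C. Berg, J. P. R. Christensen, P. Ressel, {\it Harmonic Analysis on
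Semigroups}, Springer, 1984.

\bibitem{Chu} L. Chupin, Mathematical existence results for the Doi-Edwards polymer
model, arXiv:1501.03896.

\bibitem{CH} I. S. Ciuperca, A. Heibig, Existence and uniqueness of a density
probability solution for the stationary Doi-Edwards equation, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1353--1373; arXiv:1502.00854.

\bibitem{CHP1} I. S. Ciuperca, A. Heibig, L. I. Palade, Existence and uniqueness
results for the Doi-Edwards polymer melt model: the case of the (full) nonlinear
configurational probability density equation, Nonlinearity 25 (2012), 991--1009.

\bibitem{CHP2} I. S. Ciuperca, A. Heibig, L. I. Palade, On the Doi-Edwards and K-BKZ
rheological models for polymer fluids: an existence result for shear flows,
arXiv:1406.5325.

\bibitem{DE} M. Doi, S. F. Edwards, {\it The Theory of Polymer Dynamics}, Oxford
University Press, 1986.

\bibitem{Kent} J. T. Kent, Eigenvalue expansions for diffusion hitting times,
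Z. Wahrsch. Verw. Gebiete 52 (1980), 309--319.

\bibitem{LS} J. Leray, J. Schauder, Topologie et \'equations fonctionnelles, Ann.
Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

\bibitem{LY} W. Luo, Z. Yin, Global existence and well-posedness for the Doi-Edwards
polymer model, arXiv:1801.02285.

\bibitem{MP} N. Monod, P. Py, Self-representations of the M\"obius group, Ann. H.
Lebesgue 2 (2019), 259--280.

\bibitem{Pal} L. I. Palade, On slow flows of the full nonlinear Doi-Edwards polymer
model, Z. Angew. Math. Phys. 65 (2014), 139--148.

\bibitem{St} E. M. Stein, {\it Topics in Harmonic Analysis Related to the
Littlewood-Paley Theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\end{thebibliography}
\endgroup

\end{document}
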